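\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Gm{{\mathbb G}_m}
\def\Fr{\mathrm{Fr}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\Tr{\operatorname{Tr}}
\def\Li{\operatorname{Li}}
\def\ord{\operatorname{ord}}
\def\hgt{\operatorname{ht}}
\def\fl{{\mathfrak l}}
\def\fp{{\mathfrak p}}
\def\bG{{\mathbf G}}
\def\bH{{\mathbf H}}
\def\bZ{{\mathbf Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{sect}[thm]{}

\title[Zeros of Frobenius recurrences]{Zeros of Frobenius recurrences at almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
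A motive over $\Q$ defines linear recurrences at each good prime $p$, such as its Dirichlet coefficients $a(p^\nu)$. We prove that, for all but $O(x/(\log x)^{1+\delta})$ primes $p\le x$, the whole zero set of any recurrence built from traces of powers of Frobenius is determined by the Frobenius class of $p$ in a fixed number field. If the monodromy is connected and one Frobenius polynomial is separable, then outside such a set of primes no $a(p^\nu)$ vanishes. Kowalski, Robert and Wu proved this estimate for modular forms and raised the problem of extending it to higher rank.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a smooth projective variety over $\Q$, and let $\sum a(m)m^{-s}$ be the $L$-function of one of its cohomology groups, of rank $n$. At a good prime $p$ with Frobenius eigenvalues $\alpha_1,\dots,\alpha_n$ we have
\begin{equation}\label{euler}
\sum_{\nu\ge0}a(p^\nu)t^\nu=\prod_{i=1}^n(1-\alpha_it)^{-1}.
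\end{equation}
Thus $\nu\mapsto a(p^\nu)$ is a linear recurrence, and so is $e\mapsto\#V(\F_{p^e})$. By the Skolem--Mahler--Lech theorem, the zeros of such a sequence form finitely many arithmetic progressions together with a finite set of {\sl sporadic} zeros. For how many $p$ do unexpected zeros occur?

For a {\sl fixed} index the answer is due to Serre \cite{SerreCheb}. Unless the corresponding function vanishes on a component of the monodromy group, $a(p^\nu)=0$ for $O(x/(\log x)^{1+\delta})$ primes $p\le x$. Kowalski, Robert and Wu \cite[Lemma 2.3]{KRW}, building on Serre's work, obtained this bound for {\sl all $\nu$ at once} for newforms without complex multiplication. In rank two, $a(p^\nu)=0$ forces $\alpha_1/\alpha_2$ to be a root of unity, so the first zero is bounded independently of $p$ \cite[Lemma 2.1]{KRW}. They raised the problem of extending both lemmas to higher rank \cite[Sect. 2]{KRW}. As they explain, the progressions can be handled and the sporadic zeros are the obstacle. The theorem of Evertse, Schlickewei and Schmidt \cite{ESS} bounds the number of these zeros but not their size, and bounding the size is akin to making the subspace theorem effective. Bombieri and Katz \cite{BK} discuss the same ineffectivity for Frobenius traces.

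We prove the estimate for all $\nu$ at once in every rank, unconditionally. The analogue of the first lemma is proved under Vojta's conjecture. The statements use the following terminology. Put $G=\Gal(\bar\Q/\Q)$, and let $\Fr_p\in G$ denote any geometric Frobenius element at $p$.

\begin{defn}\label{system}
Let $E\subset\bar\Q$ be a number field and $S$ a finite set of primes containing $2$. A {\bf Weil system} $\rho$ of rank $n$ is a family of continuous semisimple representations
$$\rho_\lambda=\rho_\lambda^{(1)}\oplus\dots\oplus\rho_\lambda^{(r)}\colon G\to\prod_{i=1}^r\GL_{n_i}(E_\lambda)\subset\GL_n(E_\lambda),$$
indexed by the finite places $\lambda$ of $E$, that satisfies three conditions.
\begin{itemize}
\item[(i)] If $p\notin S$ and $\lambda\nmid p$, then $\rho_\lambda$ is unramified at $p$, and the characteristic polynomial of each $\rho^{(i)}_\lambda(\Fr_p)$ lies in $E[t]$ and is independent of $\lambda$. We denote the product of these polynomials by $P_p$.
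\item[(ii)] There is an integer $w$ such that every root of every $P_p$ is an algebraic integer whose complex conjugates all have absolute value $p^{k/2}$, for one integer $0\le k\le w$ depending on the root.
\item[(iii)] Put $\rho_\ell=(\rho_\lambda)_{\lambda\mid\ell}$. For some open subgroup $H_0\subset G$, the map $H_0\to\prod_\ell\rho_\ell(H_0)$ is surjective.
\end{itemize}
Fix a place $\lambda_0\mid2$. Let $\bG$ be the Zariski closure of $\rho_{\lambda_0}(G)$, and let $L$ be the number field with $\Gal(L/\Q)=\bG/\bG^0$. We call $\rho$ {\bf connected} if $L=\Q$.
\end{defn}

If $V_1,\dots,V_r$ are smooth projective varieties over $\Q$, then the semisimplifications of any cohomology groups $\mathrm H^{k_i}(V_{i,\bar\Q},\Q_\ell)$ form a Weil system with $E=\Q$. Conditions (i) and (ii) are due to Deligne \cite{Deligne}, and (iii) is Serre's independence theorem \cite[Th. 1 and Sect. 3.2]{SerreInd}. For any Weil system we define $a(p^\nu)$ by \eqref{euler}, using the roots of $P_p$.

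\begin{thm}\label{mainCoeff}
Let $\rho$ be a connected Weil system such that $P_p$ has distinct roots for at least one $p\notin S$. Then there is $\delta>0$ such that
$$\#\{p\le x:\ p\notin S,\ a(p^\nu)=0\text{ for some }\nu\ge1\}\ll\frac{x}{(\log x)^{1+\delta}}.$$
\end{thm}

The hypotheses hold, for example, for $\mathrm H^1$ of an abelian variety of dimension $g$ with $\bG=\mathrm{GSp}_{2g}$. We deduce Theorem \ref{mainCoeff} from a result that assumes nothing about the monodromy.

\begin{defn}
A {\bf trace polynomial} $u(\sigma,e)$ is a polynomial over $E$ in finitely many of the expressions
$$\Tr\rho^{(i)}(\sigma^{k+le})\qquad(1\le i\le r;\ k,l\in\Z).$$
For $p\notin S$ and $e\in\Z$ put $u_p(e)=u(\Fr_p,e)\in E$ and
$$Z_p=\{e\in\Z:\ u_p(e)=0\}.$$
Let $c(p)$ be the conjugacy class of $\Fr_p$ in $\Gal(L/\Q)$. For a conjugacy class $c$, let $Z_c$ be the intersection of all $Z_p$ with $c(p)=c$. We call $p$ {\bf exceptional} if $Z_p\ne Z_{c(p)}$.
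\end{defn}

\begin{thm}\label{mainZeros}
Let $u$ be a trace polynomial of a Weil system.
\begin{itemize}
\item[(i)] Each $Z_c$ is the union of a finite set and finitely many residue classes.
\item[(ii)] For some $\delta>0$, the number of exceptional primes $p\le x$ is $O(x/(\log x)^{1+\delta})$. If Dedekind zeta functions satisfy the Riemann hypothesis (GRH), it is $O(x^{1-\delta})$.
\end{itemize}
\end{thm}

Here are two consequences for point counts. In both, ``almost all $p$'' means all primes with $O(x/(\log x)^{1+\delta})$ exceptions up to $x$, for some $\delta>0$. The excluded set does not depend on $e$.

\begin{cor}\label{schemes}
Let $X_1,X_2$ be schemes of finite type over $\Z$. There are a finite Galois extension $L/\Q$, an integer $N\ge1$, and a set $\Omega$ of pairs consisting of a conjugacy class of $\Gal(L/\Q)$ and a residue modulo $N$, such that for almost all $p$ and all $e\ge1$,
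$$\#X_1(\F_{p^e})=\#X_2(\F_{p^e})\iff(c(p),\,e\bmod N)\in\Omega.$$
\end{cor}

\begin{cor}\label{abelian}
Let $A_1,A_2$ be abelian varieties over $\Q$. For almost all $p$ and all $e\ge1$, the equality $\#A_1(\F_{p^e})=\#A_2(\F_{p^e})$ implies that the reductions of $A_1$ and $A_2$ are isogenous over $\F_{p^e}$.
\end{cor}

Can the zeros be controlled at {\sl every} prime, as in \cite[Lemma 2.1]{KRW}? Our answer to this is conditional.

\begin{thm}\label{uniform}
Assume Vojta's conjecture for points of bounded degree (Conjecture \ref{vojta}). For each trace polynomial of a Weil system there are integers $\nu_0\ge N\ge1$ such that
$$p\notin S,\quad e\in Z_p,\quad|e|>\nu_0\qquad\Longrightarrow\qquad e+N\Z\subset Z_p.$$
In particular, if $P_p$ has distinct roots and $a(p^\nu)=0$ for some $\nu\ge1$, then the least such $\nu$ is bounded in terms of $\rho$ alone.
\end{thm}

\begin{rems}
\begin{itemize}
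\item[]
\item[(i)] There can be infinitely many exceptional primes. The supersingular primes of an elliptic curve over $\Q$ without complex multiplication give an example \cite{Elkies}.
\item[(ii)] We do not treat $a(p^\nu)$ when every $P_p$ has a repeated root. Theorem \ref{mainZeros} and its two corollaries have no such restriction.
\item[(iii)] A proof of Vojta's conjecture has recently been announced \cite{OpenAI}. We have not examined it, and so keep the conjecture as a hypothesis. It is used only in Theorem \ref{uniform}. There are also recent announcements that the Skolem problem is decidable \cite{Kra,Sk1,Sk2}, and the passage from Vojta's conjecture to minimal vanishing sums appears in \cite{Kra}. We use none of these results.
\item[(iv)] Ostafe and Shparlinski \cite{OS} studied zeros of recurrences that vary in a one-parameter algebraic family, rather than with a prime.
\end{itemize}
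\end{rems}

The proof of Theorem \ref{mainZeros} never bounds the size of a zero. It starts from the fact that multiplicative relations between Frobenius eigenvalues are determined by valuation vectors drawn from a finite set (Serre \cite{SerreRibet}, Zarhin \cite{Zarhin}). This confines all eigenvalue tuples to finitely many torsion cosets in a torus. We then find primes $\ell$ for which the numbers $\ell-1$ share a very large divisor. For a random Galois element, the congruences $u(\sigma,e)\equiv0$ at a bounded number of these primes have no common solution $e$ with probability bounded below. Indices $2$-adically close to finitely many points must be left out of this argument, and Skolem's analytic method handles them. Primes $\ell$ of this kind go back to Prachar \cite{Prachar} and Adleman, Pomerance and Rumely \cite{APR}. Bert\'ok and Hajdu \cite{BH} applied the resulting moduli to exponential equations with fixed bases.

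Section \ref{prelim} constructs the torsion cosets, and Section \ref{near} contains the $2$-adic argument. In Section \ref{split} we show that a positive proportion of Galois elements have their eigenvalues in $\F_\ell$. Section \ref{linnik} selects the auxiliary primes. Theorems \ref{mainCoeff} and \ref{mainZeros} and the corollaries are proved in Section \ref{proofs}, and Theorem \ref{uniform} in Section \ref{last}.

Throughout, $p$ and $\ell$ are primes, $\mu_k$ is the group of $k$th roots of unity, and $\hgt$ is the absolute logarithmic Weil height. For $\beta\in\Gm^n$ we write $\beta^e=(\beta_1^e,\dots,\beta_n^e)$ if $e\in\Z$, and $\beta^{\mathbf a}=\prod\beta_i^{a_i}$ if $\mathbf a\in\Z^n$. Implied constants may depend on $\rho$, on $u$, and on choices fixed earlier in the argument.

\section{Preliminaries}\label{prelim}

An {\sl eigenvalue tuple} of an element of $\prod\GL_{n_i}$ is the list of its eigenvalues, taken block by block. It is well defined up to the product $\Pi$ of the symmetric groups of the blocks. There is a Laurent polynomial $F$ over $E$ in $2n$ variables, invariant under the diagonal action of $\Pi$, such that
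$$u(\sigma,e)=F(\beta,\beta^e)$$
when $u$ is evaluated in $\rho_\lambda$ and $\beta$ is an eigenvalue tuple of $\rho_\lambda(\sigma)$.

The first lemma is the finiteness principle of \cite{SerreRibet} and \cite[Sects. 2 and 4]{Zarhin}. We recall its proof.

\begin{lem}\label{finite}
Let $\alpha$ be an eigenvalue tuple of $\Fr_p$, where $p\notin S$, and put
$$\Lambda(\alpha)=\{\mathbf a\in\Z^n:\ \alpha^{\mathbf a}\text{ is a root of unity}\}.$$
There are integers $D,N\ge1$, independent of $p$, for which the following statements hold.
\begin{itemize}
\item[(i)] $\mathbf a\in\Lambda(\alpha)$ if and only if $\alpha^{\mathbf a}$ is a unit at all primes above $p$. As $p$ varies, only finitely many groups $\Lambda(\alpha)$ occur.
\item[(ii)] If $\mathbf a\in\Lambda(\alpha)$, then $\alpha^{N\mathbf a}=1$.
\item[(iii)] If $\mathbf a\notin\Lambda(\alpha)$, then $\hgt(\alpha^{\mathbf a})\ge(\log p)/D$.
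\end{itemize}
\end{lem}

\begin{proof}
The field $E(\alpha)$ has degree at most $D=n!\,[E:\Q]$. This bounds the orders of its roots of unity and gives (ii).

Each $\alpha_i$ divides $p^w$. Hence, if $\alpha^{\mathbf a}$ is a unit above $p$, it is an algebraic unit. Its conjugates have a common absolute value, which must then be $1$, so it is a root of unity by Kronecker's theorem. The converse is clear. It follows that $\Lambda(\alpha)$ is the orthogonal complement of the vectors $(\ord_\fp\alpha_i)_i$ for the primes $\fp\mid p$ of $E(\alpha)$. These vectors lie in the finite set $\{0,\dots,wD\}^n$, which proves (i). If $\mathbf a\notin\Lambda(\alpha)$, then some $\ord_\fp\alpha^{\mathbf a}$ is a nonzero integer, which proves (iii).
\end{proof}

\begin{sect}\label{cosets}
{\bf Cosets.} Choose an open normal subgroup $H$ of $G$ contained in $H_0\cap\Gal(\bar\Q/L)$. Then $\rho_{\lambda_0}(H)$ is Zariski dense in $\bG^0$. The image of $H$ in $\prod_\ell\rho_\ell(H_0)$ is open, so it contains the product of all the factors with $\ell$ large. Replace $N$ by a multiple, so that $[G:H]$ divides $N$.

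From now on we fix a coset $C$ of $H$, with its invariant probability measure $\mathbf P$. By the preceding paragraph, the random variables $\rho_\ell(\sigma)$, $\sigma\in C$, are {\sl independent} for large $\ell$.

For $\alpha$ as in Lemma \ref{finite}, let $T_\alpha\subset\Gm^n$ be the split subtorus over $\Z$ with character group $\Z^n/\Lambda(\alpha)$. The powers of $\alpha^N$ are Zariski dense in its generic fibre. Extracting an $N$th root of $\alpha^N$ in $T_\alpha(\bar\Q)$, we see that $\alpha T_\alpha=\zeta T_\alpha$ for some $\zeta\in\mu_N^n$. So only finitely many cosets $\alpha T_\alpha$ occur.
\end{sect}

\begin{prop}\label{generic}
There are a prime $p_0\notin S$ and a Frobenius element $\gamma\in C$ at $p_0$, with eigenvalue tuple $\alpha$, such that the set
$$\Sigma=\bigcup_{\pi\in\Pi}\pi(\alpha T_\alpha)$$
satisfies the following conditions.
\begin{itemize}
\item[(i)] For every $\lambda$ and every $E$-embedding $\bar\Q\to\bar E_\lambda$, all points of the Zariski closure of $\rho_\lambda(C)$ have their eigenvalue tuples in $\Sigma$.
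\item[(ii)] The eigenvalue tuples of the elements of $\rho_{\lambda_0}(C)$ are Zariski dense in $\Sigma$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Sigma'$ be the union of the $\alpha T_\alpha$, where $\alpha$ runs over all eigenvalue tuples of all $\Fr_p\in C$ with $p\notin S$. This union is finite, so $\Sigma'$ is closed, and it is $\Pi$-stable. By Chebotarev's theorem the $\Fr_p\in C$ with $p\notin S$ and $\lambda\nmid p$ are dense in $C$. Hence $\Sigma'$ satisfies (i). It satisfies (ii) because $\Fr_p\in C$ implies $\Fr_p^{1+Nk}\in C$ for all $k\in\Z$.

The Zariski closure of $\rho_{\lambda_0}(C)$ is a coset of $\bG^0$, so it is irreducible. By (i) and (ii), the image of $\Sigma'$ in $\Gm^n/\Pi$ is irreducible too. It is a finite union of closed images of cosets $\alpha T_\alpha$, and therefore equals one of them.
\end{proof}

\begin{sect}\label{expansion}
{\bf The expansion of $u$.} Fix $p_0,\gamma,\alpha$ as in Proposition \ref{generic}, and put
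$$T=T_\alpha,\qquad X=\Z^n/\Lambda(\alpha),\qquad\theta=\alpha^N,\qquad K=E(\mu_N,\alpha).$$
We write the character group $X$ of $T$ additively, and choose $\zeta\in\mu_N^n$ with $\alpha T=\zeta T$. Let $Y$ be the component of $\bG$ containing $\rho_{\lambda_0}(C)$, and let $c$ be its conjugacy class in $\Gal(L/\Q)$. Chebotarev's theorem and Proposition \ref{generic} give
\begin{equation}\label{Zc}
e\in Z_c\iff u(\cdot,e)=0\text{ on }Y\iff F(\beta,\beta^e)=0\text{ for all }\beta\in\Sigma.
\end{equation}

Fix a residue $e_0$ modulo $N$. Collecting monomials, we obtain an identity
\begin{equation}\label{expand}
F(\zeta t,\zeta^et^e)=\sum_{i=1}^mc_i\cdot(\psi_i+e\chi_i)(t)\qquad(t\in T,\ e\equiv e_0\bmod N),
\end{equation}
where $c_i\in K^*$ and the pairs $(\psi_i,\chi_i)\in X^2$ are distinct. These data depend on $e_0$ but not on $e$. If $m=0$, then $e_0+N\Z\subset Z_c$. If $m\ge1$, then $e\notin Z_c$ whenever the characters $\psi_i+e\chi_i$ are distinct, and this holds for all but finitely many $e$. Theorem \ref{mainZeros}(i) follows.
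\end{sect}

\section{Zeros near a $2$-adic integer}\label{near}

In this section $u$ is evaluated in $\rho_{\lambda_0}$. Choose a basis in which $\rho_{\lambda_0}$ is integral, and let $G_j$ be the group of $\sigma\in H$ with $\rho_{\lambda_0}(\sigma)\equiv1\bmod2^j$.

\begin{prop}\label{nearProp}
Let $b\in\Z_2$. Let $\mathcal B_j$ be the set of $\sigma\in C$ such that $u(\sigma,e)=0$ for some integer $e\notin Z_c$ with $e\equiv b\bmod2^j$. Then there is $\delta_1>0$ such that
$$\mathbf P(\mathcal B_jG_j)\ll2^{-\delta_1j}\qquad(j\ge1).$$
\end{prop}

\begin{proof}
We may assume that $j$ is large. Choose $N_0\ge1$ with $g^{N_0}\equiv1\bmod4$ for all $g\in\rho_{\lambda_0}(G)$. It suffices to treat the integers $e=e_1+N_0z$ in one residue class modulo $N_0$. We may assume that $b=e_1+N_0z_0$ with $z_0\in\Z_2$, since otherwise no such $e$ is congruent to $b$. The congruence on $e$ then gives $|z-z_0|\ll2^{-j}$.

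The set $\Gamma=\rho_{\lambda_0}(C)$ is a coset of a compact $2$-adic Lie group. It is an analytic submanifold of the space of matrices, and in each small chart the image of $\mathbf P$ is proportional to the additive Haar measure. Substituting $g^{e_1}\exp(z\log g^{N_0})$ for $g^e$ extends $u$ to an analytic function $\Phi(g,z)$ on $\Gamma\times\Z_2$. By compactness it suffices to work in one ball $U\subset\Gamma$ on which, for $z$ near $z_0$, the function $\Phi$ is given by a convergent power series
$$\Phi(g,z)=\sum_{k\ge0}f_k(g)(z-z_0)^k.$$
The ball $U$ contains a coset of an open subgroup of $\rho_{\lambda_0}(H)$, so it is Zariski dense in $Y$.

If all the $f_k$ vanish identically, then \eqref{Zc} shows that every $e$ under consideration lies in $Z_c$, and $U$ contributes nothing. Otherwise let $f_k$ be the first nonzero coefficient. We claim that $u(g,e)=0$ and $e\notin Z_c$ imply
\begin{equation}\label{small}
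|f_k(g)|\ll2^{-j}.
\end{equation}
If $z\ne z_0$, this follows on dividing by $(z-z_0)^k$. If $z=z_0$, then $f_0=u(\cdot,e)$ is not identically zero by \eqref{Zc}, so $k=0$ and $f_0(g)=0$. Since $f_k$ is Lipschitz, \eqref{small} persists when $g$ is changed modulo $2^j$.

It remains to bound the measure of the set \eqref{small}. Take a nonzero $\Q_2$-valued coordinate of $f_k$. By Weierstrass preparation, near any point of $U$ and after a linear change of variables, it is a unit times a polynomial that is monic in the last variable. The set where a monic polynomial of degree $d\ge1$ has absolute value at most $\varepsilon$ is covered by $d$ discs of radius $\varepsilon^{1/d}$. Fubini's theorem and the compactness of $U$ give the required bound.
\end{proof}

\section{Split elements modulo $\ell$}\label{split}

Let $\fl$ be a prime of $K$ with $K_\fl=\Q_\ell$, and let $\lambda$ be the place of $E$ below it. A bar denotes reduction modulo $\fl$, and $\bar\rho_\lambda$ is formed from a stable lattice compatible with the blocks. We call $\beta\in\bar\alpha T(\F_\ell)$ {\sl regular} if $\beta_i\ne\beta_j$ whenever $\alpha_i\ne\alpha_j$. Tuples are identified with diagonal matrices.

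\begin{prop}\label{splitProp}
There is a constant $B$ such that, for all such $\fl$ with $\ell$ large, some subgroup $A_\fl\subset T(\F_\ell)$ satisfies the following conditions.
\begin{itemize}
\item[(i)] $\bar\theta\in A_\fl$, and at least half of the elements of $\bar\alpha A_\fl$ are regular.
\item[(ii)] For every regular $\beta\in\bar\alpha A_\fl$,
$$\mathbf P\{\sigma\in C:\ \beta\text{ is an eigenvalue tuple of }\bar\rho_\lambda(\sigma)\}\ge\frac1{B\cdot\#A_\fl}.$$
\end{itemize}
\end{prop}

\begin{proof}
Take $\ell$ so large that $\ell\nmid Np_0$ and distinct $\alpha_i$ have distinct reductions.

{\bf Step 1. The torus.} Put $g=\rho_\lambda(\gamma)$. The closed group generated by $g$ is the product of a finite group of order prime to $\ell$ and a pro-$\ell$ group. Let $s$ be the component of $g$ in the first factor. The second factor lies in $\rho_\lambda(H)$, because $\ell\nmid[G:H]$. Hence $s\in\rho_\lambda(C)$.

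On the generalized eigenspace of $g$ for $\alpha_i$, the element $s$ acts by the Teichm\"uller lift of $\bar\alpha_i$. In particular $s^{\ell-1}=1$, and we can choose bases of the lattices in the blocks that make $s$ diagonal. The eigenspaces of $s$ are exactly the generalized eigenspaces of $g$. So we may order the bases in such a way that the semisimple part of $g$ is the diagonal matrix $\alpha$, and $\bar s=\bar\alpha$.

Let $\bH$ be the Zariski closure of $\rho_\lambda(H)$ over $\bar\Q_\ell$. It contains the identity component of the Zariski closure of $\rho_\lambda(G)$, which is reductive because $\rho_\lambda$ is semisimple. Therefore $\bH$ contains the unipotent part of $g$, and it contains the torus $T$, which is the Zariski closure of the powers of $\alpha^N$. The Zariski closure of $\rho_\lambda(C)$ is thus $\alpha\bH$.

Define $A_\fl$ to be the reduction of $\rho_\lambda(H)\cap T(\Z_\ell)$. This intersection contains $s^N$, the Teichm\"uller lift of $\bar\theta$, so $\bar\theta\in A_\fl$. Now suppose that $\alpha_i\ne\alpha_j$. If $\alpha_i/\alpha_j$ is a root of unity, then $\beta_i/\beta_j=\bar\alpha_i/\bar\alpha_j\ne1$ on all of $\bar\alpha A_\fl$. Otherwise, the proportion of $\beta\in\bar\alpha A_\fl$ with $\beta_i=\beta_j$ is at most the inverse of the order of $\bar\theta_i/\bar\theta_j$, and this order tends to infinity with $\ell$. This proves (i).

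{\bf Step 2. The centralizer.} Let $\bZ$ be the centralizer of $s$ in $\bH$. Both $\alpha$ and $T$ act by scalars on each eigenspace of $s$, so they commute with $\bZ$. We claim that
\begin{equation}\label{index}
[\bZ:T]\le B:=(N\cdot n!)^{n^3}.
\end{equation}

Let $z\in\bZ$. Triangularize $z$ on each intersection of a block with an eigenspace of $s$, and let $\omega$ be the resulting diagonal. For $t\in T$, the element $\alpha tz\in\alpha\bH$ has eigenvalue tuple $\alpha\omega t$. By Proposition \ref{generic}, $\alpha\omega T\subset\Sigma$. Comparing dimensions, we get $\alpha\omega T=\pi(\zeta T)$ for some $\pi\in\Pi$. Hence $\pi(T)=T$ and $\omega\in\zeta^{-1}\pi(\zeta)T$, so that $\omega^N\in T$. Thus $z^N$ is the product of an element of $T$ and a unipotent element.

The group $\bZ^0$ is reductive, because it is the connected fixed group of an automorphism of finite order of a reductive group in characteristic zero. We have just shown that $\bZ^0/T$ contains no nontrivial torus. Hence $\bZ^0=T$. In particular $\bZ$ has no nontrivial unipotent elements, and $z^N\in T$ for all $z\in\bZ$.

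Let $\bZ_1\subset\bZ$ consist of the elements whose determinant on each eigenspace of $s$ lies in $\mu_N$. Since $T$ is central and divisible, every coset of $T$ in $\bZ$ contains an element of order dividing $N$. So $\bZ=T\bZ_1$. If $z\in\bZ_1$, then $z^N$ is a scalar of determinant $1$ on each eigenspace, and so $z^{N\cdot n!}=1$. By Burnside's theorem \cite[Sect. 36]{CR}, a subgroup of $\GL_n$ of exponent $k$ in characteristic zero has order at most $k^{n^3}$. This proves \eqref{index}.

{\bf Step 3. Counting conjugates.} Put $\bar H=\bar\rho_\lambda(H)$. The kernel of $\rho_\lambda(H)\to\bar H$ is pro-$\ell$, and $s$ has order prime to $\ell$. Fixed points lift under such a coprime action, so the centralizer of $\bar s$ in $\bar H$ is the reduction of $\bZ\cap\rho_\lambda(H)$. By \eqref{index}, its order is at most $B\cdot\#A_\fl$.

A regular $\beta\in\bar\alpha A_\fl$ has the same eigenspaces as $\bar s$, and hence the same centralizer. It therefore has at least $\#\bar H/(B\cdot\#A_\fl)$ conjugates under $\bar H$. They all lie in $\bar s\bar H$, on which $\bar\rho_\lambda(\sigma)$ is uniformly distributed. This proves (ii).
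\end{proof}

We also need a weak form of the bound of Canetti et al.\ \cite{Canetti} for the number of roots of a sparse polynomial. It has a short direct proof.

\begin{lem}\label{sparse}
Let $f(z)=\sum_{i=1}^md_i\omega_i^z$, where $m\ge1$ and $d_i,\omega_i\in\F_\ell^*$. Let $R$ be a positive integer such that each $\omega_i/\omega_j$ with $i\ne j$ has order at least $R$. Then the density of the integers $z$ with $f(z)=0$ is at most $2R^{-2^{1-m}}$.
\end{lem}

\begin{proof}
For $m=1$ there are no zeros. Let $m\ge2$, and let $d$ be the density. If $0<k<R$ and $f(z)=f(z+k)=0$, then $z$ is a zero of
$$f(z+k)-\omega_m^kf(z)=\sum_{i<m}d_i(\omega_i^k-\omega_m^k)\omega_i^z,$$
whose coefficients are nonzero. By induction, such $z$ have density at most $d'=2R^{-2^{2-m}}$. So the function $z\mapsto\#\{0\le k<R:f(z+k)=0\}$ has mean $Rd$ and mean square at most $R+R^2d'$. Hence $d^2\le R^{-1}+d'\le3R^{-2^{2-m}}$.
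\end{proof}

\section{Applications of Linnik's theorem}\label{linnik}

Throughout this section we fix $b\in\Z_2$ and a residue $e_0$ modulo $N$ for which $m\ge1$ in \eqref{expand}. We put $\eta=2^{-m-1}$.

\begin{sect}\label{kummer}
{\bf Admissible primes.} For $i\ne i'$ define a nonzero element of $X\otimes\Z_2$ by
$$\xi_{ii'}=\begin{cases}\psi_i-\psi_{i'}+b(\chi_i-\chi_{i'})&\text{if this is nonzero},\\ \chi_i-\chi_{i'}&\text{otherwise}.\end{cases}$$
Let $K_\infty$ be obtained from $K$ by adjoining all roots of unity. Each $\tau\in\Gal(\bar\Q/K_\infty)$ acts on the $2$-power roots of the numbers $\chi(\theta)$, $\chi\in X$. After an identification $\Z_2(1)\cong\Z_2$, this gives a Kummer character $\kappa_\tau\colon X\otimes\Z_2\to\Z_2$. The $\kappa_\tau$ form a $\Z_2$-module.

No nonzero $\xi\in X\otimes\Z_2$ is killed by all the $\kappa_\tau$. Indeed, by Lemma \ref{finite}(i) there is a prime $\fp\mid p_0$ of $K$ such that the $\Z_2$-linear extension $v$ of $\chi\mapsto\ord_\fp\chi(\theta)$ satisfies $v(\xi)\ne0$. An extension of $\ord_\fp$ to $K_\infty$ takes values in $(p_0-1)^{-1}\Z[1/p_0]$. Suppose that all $\kappa_\tau(\xi)$ vanish. Then for every $k$ and every $\chi\in X$ with $\chi\equiv\xi\bmod2^k$, the number $\chi(\theta)$ is a $2^k$th power in $K_\infty$. Since $p_0$ is odd, this gives $(p_0-1)v(\xi)\in2^k\Z_2$ for all $k$, a contradiction.

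We can therefore fix one $\tau$ and an integer $h\ge1$ such that
$$\kappa_\tau(\xi_{ii'})\not\equiv0\bmod2^h\qquad\text{for all }i\ne i'.$$
Put $K_1=K(\mu_{2^h})$, and let $K_2/K_1$ be the finite abelian extension generated by the $2^h$th roots of all $\chi(\theta)$. Call a prime $\ell$ {\sl admissible} if it is unramified in $K_2$ and lies below a prime of $K_1$ of degree one whose Artin symbol in $K_2/K_1$ is $\tau|_{K_2}$. For each admissible $\ell$ we choose one such prime, and let $\fl$ and $\lambda$ be the primes of $K$ and $E$ below it.

Let $j\ge h$ be large. We put $q=2^j$ and
$$\mathcal E_q=\{e\in\Z:\ e\equiv e_0\bmod N,\quad e\equiv b\bmod2^h,\quad e\not\equiv b\bmod q\}.$$
\end{sect}

\begin{lem}\label{onePrime}
Let $q$ be large, let $\ell\equiv1\bmod q^2$ be admissible, and let $e\in\mathcal E_q$. Among the regular $\beta\in\bar\alpha A_\fl$, the proportion with $\bar F(\beta,\beta^e)=0$ is at most $q^{-3\eta}$.
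\end{lem}

\begin{proof}
Since $\ell>q^2$, we may assume that Proposition \ref{splitProp} applies, that $F$ is $\fl$-integral, and that the $c_i$ are $\fl$-units. Identify the $2$-primary quotient of $\F_\ell^*$ with $\Z/2^k$, where $k\ge2j$. Evaluation at $\bar\theta$ gives a homomorphism $\varphi\colon X\otimes\Z_2\to\Z/2^k$. By admissibility, no $\varphi(\xi_{ii'})$ is divisible by $2^h$.

The character $\psi_i-\psi_{i'}+e(\chi_i-\chi_{i'})$ is either congruent to $\xi_{ii'}$ modulo $2^h$ or equal to $(e-b)\xi_{ii'}$. In both cases its image under $\varphi$ is not divisible by $2^{h+j}$. So its value at $\bar\theta$ has order at least $2^{k-h-j}\ge q/2^h$.

Partition $\bar\alpha A_\fl$ into cosets of the group generated by $\bar\theta$. By \eqref{expand}, Lemma \ref{sparse} applies to $\bar F(\beta,\beta^e)$ on each coset, with $R=q/2^h$. The proportion of zeros in $\bar\alpha A_\fl$ is therefore at most $2(q/2^h)^{-4\eta}$. Restricting to the regular elements at most doubles this bound, and the result is less than $q^{-3\eta}$ for large $q$.
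\end{proof}

\begin{lem}\label{cluster}
There is a constant $\Delta$ such that, for all large $q$, one can find a multiple $M\le q^\Delta$ of $q^2$ and at least $q^{\eta/2}$ admissible primes of the form
$$\ell=k_\ell M+1\le q^\Delta,\qquad1\le k_\ell\le q^\eta.$$
\end{lem}

\begin{proof}
We use the following form of Linnik's theorem, a special case of \cite[Th. 1.4]{TZ}. Fix a number field $K_1$. Let $K'/K_1$ be a finite abelian extension whose characters have conductors of norm at most $\mathcal Q$, where $\mathcal Q\ge2$. If $\log y/\log\mathcal Q$ exceeds a constant depending only on $K_1$, then the number of primes of $K_1$ of norm at most $y$ with a given Artin symbol is
$$\gg\frac{\Li(y)-\Li(y^\varrho)}{[K':K_1]}.$$
Here $\varrho$ is the possible exceptional real zero of the $L$-function of a real character of $\Gal(K'/K_1)$, and the second term is omitted if there is none. Stark's reduction to quadratic fields \cite{Stark} and Siegel's theorem give $1-\varrho\gg_\varepsilon\mathcal Q^{-\varepsilon}$.

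Apply this to $K'=K_2(\mu_d)$ and the symbol $\tau|_{K'}$, which is trivial on $\mu_d$. Here $[K':K_1]\ll d$ and $\mathcal Q\ll d^{[K_1:\Q]}$. Also $\Li(y)-\Li(y^\varrho)\gg(1-\varrho)y/\log y$, and the primes of degree greater than one number $O(\sqrt y)$. Hence there is $\Delta_0$ such that, for large $d$ and $y\ge d^{\Delta_0}$,
\begin{equation}\label{count}
\#\{\ell\le y:\ \ell\text{ admissible},\ \ell\equiv1\bmod d\}\gg\frac y{d^{1+\eta/20}\log y}.
\end{equation}

Put $\Delta=3\Delta_0$ and $y=q^\Delta$. Consider the pairs $(k,\ell)$ in which $q^\eta/2<k\le q^\eta$ and $\ell\le y$ is an admissible prime congruent to $1$ modulo $q^2k$. By \eqref{count}, there are at least $yq^{-2-\eta/4}$ of them when $q$ is large. The integer $M=(\ell-1)/k$ is a multiple of $q^2$ below $2yq^{-\eta}$, so it takes at most $2yq^{-2-\eta}$ values. Some value therefore comes from at least $q^{\eta/2}$ pairs, and these pairs have distinct $\ell$.
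\end{proof}

Fix an integer $J\ge\Delta/\eta$. It does not depend on $q$.

\begin{prop}\label{farProp}
Let $q$ be large, and let $I$ be a set of $J$ of the primes in Lemma \ref{cluster}. There is a subset $\mathcal G_I\subset C$, defined by a condition on the matrices $\bar\rho_\lambda(\sigma)$ for $\ell\in I$, such that:
\begin{itemize}
\item[(i)] $\mathbf P(\mathcal G_I)\ge\epsilon_0:=\frac12(2B\cdot n!)^{-J}$;
\item[(ii)] if $p\notin S\cup I$ and some $\Fr_p$ lies in $\mathcal G_I$, then $Z_p\cap\mathcal E_q=\emptyset$.
\end{itemize}
\end{prop}

\begin{proof}
For each $\ell\in I$ choose a regular $\beta_\ell\in\bar\alpha A_\fl$, uniformly and independently. Call the family $(\beta_\ell)$ {\sl good} if no $e\in\mathcal E_q$ satisfies
$$\bar F(\beta_\ell,\beta_\ell^e)=0\qquad\text{for all }\ell\in I.$$
By Lemma \ref{onePrime}, a given $e\in\mathcal E_q$ satisfies these equations with probability at most $q^{-3\eta J}$. The equations depend only on $e$ modulo $M\prod_{\ell\in I}k_\ell$, and this modulus is at most $q^{\Delta+\eta J}$. So the family fails to be good with probability at most $q^{\Delta-2\eta J}\le1/2$. By Proposition \ref{splitProp}(i), there are at least $2^{-J-1}\prod_{\ell\in I}\#A_\fl$ good families.

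Let $\mathcal G_I$ be the set of $\sigma\in C$ that match some good family, in the sense that each $\beta_\ell$ is an eigenvalue tuple of the corresponding $\bar\rho_\lambda(\sigma)$. By Proposition \ref{splitProp}(ii) and the independence in Subsection \ref{cosets}, a given family is matched with probability at least $\prod_{\ell\in I}(B\cdot\#A_\fl)^{-1}$. Each $\sigma$ matches at most $(n!)^J$ families. This proves (i).

If $\Fr_p$ matches $(\beta_\ell)$, then $\bar F(\beta_\ell,\beta_\ell^e)$ is the reduction of $u_p(e)$ modulo $\lambda$. For a good family and $e\in\mathcal E_q$, one of these reductions is nonzero. This proves (ii).
\end{proof}

\section{Exceptional primes}\label{proofs}

For a function $f$ on a finite Galois group, let $f^\natural(p)$ be its average over the conjugacy class of $\Fr_p$, where $p$ is unramified. Put
$$\Theta=(\log x)^{1/20},\qquad\mathcal R=x\exp(-(\log x)^{1/4}).$$
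Under GRH, put instead $\Theta=x^{1/20}$ and $\mathcal R=x^{3/4}$.

\begin{lem}\label{cheb}
Let $K'/\Q$ be a Galois extension. Suppose that its degree and the product of its ramified primes are both at most $\Theta$. If $f\colon\Gal(K'/\Q)\to[-1,1]$ has mean $\langle f\rangle$, then
$$\sum_{p\le x\text{ unramified}}f^\natural(p)=\langle f\rangle\Li(x)+O(\mathcal R).$$
\end{lem}

\begin{proof}
Let $d$ be the degree of $K'$ and $\mathfrak d$ the absolute value of its discriminant. We may assume that $d>1$. We have $\log\mathfrak d\le2d\log\Theta$ by \cite[Sect. 1]{SerreCheb}. By the theorem of Lagarias and Odlyzko \cite{LO}, if $\log x\ge10d(\log\mathfrak d)^2$, then the error in Chebotarev's theorem for one conjugacy class is
$$O\bigl(\Li(x^\varrho)+x\exp(-c_0\sqrt{(\log x)/d})\bigr).$$
Here $c_0>0$ is absolute and $\varrho$ is the possible exceptional zero of the zeta function of $K'$. By \cite{Stark},
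$$1-\varrho\gg\min(1/\log\mathfrak d,\ \mathfrak d^{-1/d})\gg\Theta^{-2}.$$
Under GRH the error is $O(x^{1/2}(\log\mathfrak d+d\log x))$ for all $x\ge2$ \cite{LO}. Summing over at most $\Theta$ classes gives the lemma in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainZeros}]
Part (i) was proved in Subsection \ref{expansion}. For (ii), we may fix the coset $C$ and the residue $e_0$ modulo $N$, since each has finitely many possibilities. If $m=0$, then $e_0+N\Z\subset Z_c$, so we assume that $m\ge1$. Subsection \ref{kummer} attaches an integer $h$ to each $b\in\Z_2$, and finitely many of the discs $b+2^h\Z_2$ cover $\Z_2$. So we may fix $b$ as well. It remains to count the primes $p\le x$ that have a Frobenius element in $C$ and a zero
$$e\in Z_p\setminus Z_c,\qquad e\equiv e_0\bmod N,\qquad e\equiv b\bmod2^h.$$

Let $q=2^j$ be large. From the primes in Lemma \ref{cluster}, form a collection $\mathcal I$ of pairwise disjoint $J$-element sets with $\#\mathcal I\gg q^{\eta/2}$. Consider the fixed field of $G_j$, and the fields cut out by $G/H$ together with at most $2J$ of the representations $\bar\rho_\lambda$ attached to these primes. For each of these fields, the degree and the product of the ramified primes are at most $q^{\Delta_1}$, where $\Delta_1\ge\Delta$ is a constant. Take for $q$ the largest power of $2$ with $q^{\Delta_1}\le\Theta$.

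We discard the primes $p\le\Theta$. For any other $p$ that we must count, a proportion at least $1/[G:H]$ of the conjugates of $\Fr_p$ lies in $C$. There are two cases.

First suppose that $e\equiv b\bmod q$. Then all those conjugates lie in $\mathcal B_j$. Apply Lemma \ref{cheb} to the indicator function of $\mathcal B_jG_j$. By Proposition \ref{nearProp}, the number of such $p$ is
\begin{equation}\label{first}
O(q^{-\delta_1}\Li(x)+\mathcal R).
\end{equation}

Now suppose that $e\in\mathcal E_q$. By Proposition \ref{farProp}(ii), no conjugate of $\Fr_p$ lies in any $\mathcal G_I$. Consider the nonnegative function on $G$ given by
$$f=\mathbf 1_C\cdot\Bigl(\frac1{\#\mathcal I}\sum_{I\in\mathcal I}\bigl(\mathbf 1_{\mathcal G_I}-\mathbf P(\mathcal G_I)\bigr)\Bigr)^2.$$
Proposition \ref{farProp}(i) gives $f^\natural(p)\ge\epsilon_0^2/[G:H]$. The events $\mathcal G_I$ are independent, because the sets $I$ are disjoint. Hence $\langle f\rangle\le1/\#\mathcal I$. Expanding the square writes $f$ as an average, over pairs $(I,I')$, of functions to which Lemma \ref{cheb} applies. So the number of such $p$ is
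\begin{equation}\label{second}
O(q^{-\eta/2}\Li(x)+\mathcal R).
\end{equation}

Since $q\gg\Theta^{1/\Delta_1}$, the bounds \eqref{first} and \eqref{second} give both assertions of (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainCoeff}]
For $g\in\GL_n$, let $\mathrm{disc}(g)$ be the discriminant of its characteristic polynomial, and let $a_\nu(g)$ be its trace on the $\nu$th symmetric power. Thus $a(p^\nu)=a_\nu(\rho_{\lambda_0}(\Fr_p))$. Put
$$(k_0,\dots,k_{n-1})=(0,1,\dots,n-2,\ n-1+\nu).$$
If $\beta$ is an eigenvalue tuple of $g$, then $\det(\beta_l^{k_i})=a_\nu(g)\det(\beta_l^{\,i})$, where $0\le i<n$ and $1\le l\le n$. Multiplying by the Vandermonde determinant $\det(\beta_l^{\,i})$, we obtain
\begin{equation}\label{alternant}
\mathrm{disc}(g)\,a_\nu(g)=\det\bigl(\Tr g^{k_i+i'}\bigr)_{0\le i,i'<n}.
\end{equation}
The right side defines a trace polynomial $u(\sigma,\nu)$.

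By hypothesis $\bG$ is irreducible and $\mathrm{disc}$ does not vanish identically on it. Nor does $a_\nu$, because $a_\nu(1)=\binom{n+\nu-1}{\nu}$. By \eqref{Zc}, the set $Z_c$ attached to the only conjugacy class $c$ contains no $\nu\ge1$. Hence every $p$ with $a(p^\nu)=0$ for some $\nu\ge1$ is exceptional, and Theorem \ref{mainZeros} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{schemes}]
By resolution of singularities and induction on dimension, the class of the generic fibre of $X_i$ in the Grothendieck ring of $\Q$-varieties is an integral combination of classes of smooth projective varieties. Such a relation spreads out to all but finitely many primes. By the Lefschetz trace formula, there are therefore a Weil system and integers $d_i$ such that
$$\#X_1(\F_{p^e})-\#X_2(\F_{p^e})=\sum_id_i\Tr\rho^{(i)}(\Fr_p^e)$$
for all large $p$ and all $e\ge1$. For this trace polynomial, all the $\psi_i$ in \eqref{expand} are zero, so the $\chi_i$ are distinct. For $e\ge1$ the characters $e\chi_i$ are distinct as well. Thus a positive $e\equiv e_0\bmod N$ lies in $Z_c$ if and only if $m=0$. This condition depends only on $c$ and $e_0$, and Theorem \ref{mainZeros} finishes the proof.
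\end{proof}

\begin{proof}[Proof of Corollary \ref{abelian}]
Let $\rho^{(i)}$ be $\mathrm H^1$ of $A_i$. By Newton's identities,
$$u(\sigma,e)=\det(1-\rho^{(1)}(\sigma^e))-\det(1-\rho^{(2)}(\sigma^e))$$
is a trace polynomial, and $u_p(e)=\#A_1(\F_{p^e})-\#A_2(\F_{p^e})$ for $e\ge1$. Suppose that $p$ is not exceptional and $u_p(e)=0$. Take for $C$ the coset containing $\Fr_p$. Then $F(\beta,\beta^e)=0$ on $\Sigma$, by \eqref{Zc}.

All the $\alpha_i$ have absolute value $\sqrt{p_0}$, so every $\mathbf a\in\Lambda(\alpha)$ has $\sum a_i=0$. Hence $T$ contains the scalars, and $\Sigma$ is stable under them. Scaling an eigenvalue tuple of $\Fr_p$ gives
$$\det(1-t\rho^{(1)}(\Fr_p^e))=\det(1-t\rho^{(2)}(\Fr_p^e))\qquad\text{for all }t\in\bar\Q^*.$$
By Tate's theorem \cite{Tate}, the reductions are isogenous over $\F_{p^e}$.
\end{proof}

\section{A uniform bound under Vojta's conjecture}\label{last}

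We use the conjecture in the form given in \cite{Vojta98}.

\begin{conj}\label{vojta}
Let $V$ be a smooth projective variety over a number field $k$, with canonical class $\mathcal K$, a normal crossings divisor $\mathcal D$ and a big divisor $\mathcal A$. Let $d\ge1$ and $\varepsilon>0$. Then all $P\in V(\bar k)$ of degree at most $d$, outside some proper closed subset, satisfy
$$\hgt_{\mathcal K+\mathcal D}(P)\le\mathrm N^{(1)}(\mathcal D,P)+\mathrm d_k(P)+\varepsilon\hgt_{\mathcal A}(P)+O(1).$$
Here $\mathrm N^{(1)}$ is the truncated counting function and $\mathrm d_k(P)$ is the normalized logarithmic discriminant of $k(P)$.
\end{conj}

\begin{lem}\label{unitEq}
Assume Conjecture \ref{vojta}, and fix $s\ge2$. Let $\alpha$ be an eigenvalue tuple of $\Fr_p$, where $p\notin S$. Let $x_1,\dots,x_s\in E(\alpha)^*$ be units away from $p$ and a fixed finite set of primes. If $\sum x_i=0$ and no nonempty proper subsum vanishes, then $\hgt(x_1:\dots:x_s)\ll\log p$.
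\end{lem}

\begin{proof}
The point $P=(x_1:\dots:x_s)$ has bounded degree. Its logarithmic discriminant is $O(\log p)$, because the $\alpha_i$ are algebraic integers of bounded degree with conjugates of absolute value at most $p^{w/2}$. Let $W$ be an irreducible closed subvariety, over $\bar\Q$, of the hypersurface $\sum x_i=0$ in the torus $\Gm^s/\Gm$. We prove the bound for $P\in W$ by induction on $\dim W$. Dimension zero is trivial.

Suppose that the stabilizer of $W$ is infinite. Then $W$ contains the orbit of $P$ under a nontrivial one-parameter subgroup. Grouping the $x_i$ by weight produces a vanishing proper subsum. So $W$ contains none of our points.

If the stabilizer is finite, then $W$ is of logarithmic general type \cite[Sect. 5]{Vojta96}. Choose a resolution $V\setminus\mathcal D\to W$, with $V$ smooth projective and $\mathcal D$ a normal crossings divisor. Then $\mathcal K+\mathcal D$ is big. Since the resolution is proper, a lift of $P$ is $\mathcal D$-integral away from $p$ and a fixed finite set of primes. Hence $\mathrm N^{(1)}(\mathcal D,P)\ll\log p$. Conjecture \ref{vojta}, with $\mathcal A=\mathcal K+\mathcal D$ and $\varepsilon=1/2$, now gives the bound outside a proper closed subset of $W$. The induction hypothesis applies to the components of that subset.
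\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $\alpha$ be an eigenvalue tuple of $\Fr_p$. Expanding $F$ into monomials gives
$$u_p(e)=\sum_id_i\,\alpha^{\mathbf a_i+e\mathbf b_i},$$
where $d_i\in E^*$ and $\mathbf a_i,\mathbf b_i\in\Z^n$ do not depend on $p$. Suppose that $u_p(e)=0$, and split the sum into minimal vanishing subsums. If $i$ and $i'$ belong to the same subsum, then Lemma \ref{unitEq} and the bound $\hgt(\alpha^{\mathbf a_i-\mathbf a_{i'}})\ll\log p$ give
$$|e|\hgt(\alpha^{\mathbf b_i-\mathbf b_{i'}})\ll\log p.$$
By Lemma \ref{finite}(iii), there is a constant $\nu_0\ge N$, independent of $p$, such that $|e|>\nu_0$ forces $\mathbf b_i-\mathbf b_{i'}\in\Lambda(\alpha)$ for all such pairs. Then $\alpha^{N\mathbf b_i}$ is constant within each subsum, by Lemma \ref{finite}(ii). Each subsum therefore vanishes on all of $e+N\Z$.

For the last assertion, apply this to the trace polynomial \eqref{alternant}, and note that every residue class modulo $N$ meets $\{1,\dots,\nu_0\}$.
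\end{proof}

\end{document}
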